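\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title[The covariance estimate for random matrices]
{A short proof of the covariance estimate for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Youssef's quantitative law of large
numbers for positive semidefinite random matrices, which contains the covariance
estimate of Srivastava and Vershynin. After symmetrization, it needs one
potential function and one explicit shift. It also lowers the sample size for
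accuracy $\varepsilon$ in dimension $n$ from $O(n\varepsilon^{-2-2/\eta})$ to
$O(n\varepsilon^{-2}+\sqrt n\,\varepsilon^{-2-2/\eta})$, where $1+\eta$ is the
tail exponent in the regularity assumption.
\end{abstract}

\maketitle

\section{Introduction}

How many samples does it take to approximate, in operator norm, the covariance
matrix of an isotropic random vector in $\mathbb{R}^n$? For vectors of length
$O(\sqrt n)$, Rudelson \cite{Rud} showed that $O(n\log n)$ samples are enough.
Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT} removed the logarithm
for log-concave vectors. Srivastava and Vershynin \cite{SV} then removed it under
a polynomial tail bound on the projections of the vector, by running the barrier
method of Batson, Spielman and Srivastava \cite{BSS} with random shifts of the
barriers.

Youssef \cite{You} carried this over to positive semidefinite matrices of
arbitrary rank, building on the deterministic work of de Carli Silva, Harvey and
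Sato \cite{CHS}. His hypothesis is the following matrix strong regularity, in
which $\|\cdot\|$ is the operator norm.

\begin{defi}[Property $(MSR)$]
An $n\times n$ positive semidefinite random matrix $B$ satisfies $(MSR)$ with
parameters $c,\eta>0$ if $\E B=I_n$ and, for every nonzero orthogonal projection
$P$ of $\mathbb{R}^n$,
\[
\Prob\big(\|PBP\|\geqslant t\big)\leqslant \frac{c}{t^{1+\eta}}
\qquad\text{for all } t\geqslant c\,\rank P .
\]
\end{defi}

The letters $c$ and $\eta$ keep this meaning throughout. We prove the following.

\begin{theo}\label{main}
Let $B_1,\dots,B_N$ be independent $n\times n$ random matrices, each satisfying
$(MSR)$ with parameters $c,\eta$. If $\varepsilon\in(0,1)$ and
\begin{equation}\label{size}
N\geqslant \frac{768}{\varepsilon^{2}}\,
\max\left\{cn,\ \Big(\frac{1536\,c}{\eta^2\varepsilon^2}\Big)^{1/\eta}\sqrt n\right\},
\end{equation}
then
\[
\E\,\Big\|\frac1N\sum_{i=1}^N B_i-I_n\Big\|\leqslant\varepsilon .
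\]
\end{theo}

Youssef's main theorem \cite[Theorem 1.3]{You} is this conclusion for identically
distributed $B_i$ and $N=C_1n/\varepsilon^{2+2/\eta}$, with an explicit
$C_1=C_1(c,\eta)$. Theorem~\ref{main} contains it, including the value of $C_1$
(see Remark~\ref{constant}). The case $B_i=X_iX_i^t$ gives the covariance
estimate of \cite{SV}. Moreover, once $n$ is large in terms of $c$, $\eta$ and
$\varepsilon$, condition \eqref{size} reads $N\geqslant768\,cn/\varepsilon^2$,
which is the order needed already for Gaussian vectors.

The method of \cite{SV} was later sharpened by Yaskov \cite{Yas} for the smallest
eigenvalue and by Chafa\"{\i} and Tikhomirov \cite{CT} for the asymptotic edges
of the spectrum. Tikhomirov \cite{Tik} obtained covariance estimates from
one-dimensional moments and the lengths of the samples. These works concern
summands of rank one. Zhivotovskiy \cite{Zhi} has a short variational argument in
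arbitrary rank, but his two-sided bound for the sample mean assumes
sub-exponential quadratic forms. Under $(MSR)$, the only earlier proof known to
us is that of \cite{You}.

That proof, like the one in \cite{SV}, treats the smallest eigenvalue, the
largest eigenvalue and the trace separately. Each barrier is moved so that its
potential never increases. This requirement leads to three different shifts,
which are estimated by truncations, moment bounds for quadratic forms and a
dyadic decomposition of the spectrum. We keep the idea of a random shift and make
three changes.
\begin{itemize}
\item We symmetrize. Only one edge of the spectrum then matters, and the
first-order term in the expansion of the resolvent cancels.
\item We follow the \emph{sum} of the barrier and a multiple of the trace of the
resolvent, minimized over the barrier. The trace is now allowed to increase, so
the shift only has to make room for the new summand. It is given by a formula.
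\item We extend $(MSR)$ from projections to all matrices between $0$ and $I_n$ by
convexity. This replaces the dyadic argument of \cite[Lemma 3.5]{SV} and
\cite[Lemma 7.2]{You}.
\end{itemize}

The potential itself is not new. Up to a constraint on the sign of the barrier,
it is the dual form of the $\ell_{1/2}$-regularized largest eigenvalue of
Allen-Zhu, Liao and Orecchia \cite{ALO}. Lau, Wang and Zhou \cite{LWZ}, following
Pesenti and Vladu \cite{PV}, applied it to signed sums of matrices in order to
simplify a discrepancy argument of Reis and Rothvoss \cite{RR}. Second-order
expansions of the resolvent along a signed sum appear in both \cite{RR} and
\cite{LWZ}. What we add is the combination of this potential with symmetrization
and a single shift, which handles unbounded, heavy-tailed summands. No result of
these papers is used below.

Section 2 contains the convexity lemma. In Section 3 we deduce
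Theorem~\ref{main} from a one-step estimate, Theorem~\ref{step}, which is proved
in Section 4.

\section{Property $(MSR)$ beyond projections}

We write $x_+=\max(x,0)$, and $X\preceq Y$ when $Y-X$ is positive semidefinite.

\begin{lem}\label{convex}
Let $B$ satisfy $(MSR)$. For every deterministic $R$ with
$0\preceq R\preceq I_n$ and every $a>0$,
\[
\Prob\big(\|B^{1/2}RB^{1/2}\|\geqslant c\Tr R+2a\big)
\leqslant\frac{c}{\eta\,a^{1+\eta}} .
\]
\end{lem}

\begin{proof}
The function $h(R)=\E\big(\|B^{1/2}RB^{1/2}\|-c\Tr R-a\big)_+$ is convex. For an
orthogonal projection $P$ we have $\|B^{1/2}PB^{1/2}\|=\|PBP\|$ and
$\Tr P=\rank P$, so
\[
h(P)=\int_{c\rank P+a}^{\infty}\Prob\big(\|PBP\|>t\big)\,dt
\leqslant\int_a^\infty\frac{c\,dt}{t^{1+\eta}}=\frac{c}{\eta\,a^{\eta}} .
\]
Now $R$ is a convex combination of orthogonal projections: diagonalize it, and
recall that $[0,1]^n$ is the convex hull of $\{0,1\}^n$. Hence
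$h(R)\leqslant c/(\eta a^\eta)$. By Markov's inequality, the probability in the
statement is at most $h(R)/a$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Given $\theta\in(0,1/2]$, set
\begin{equation}\label{parameters}
K=\max\left\{c\sqrt n,\ \Big(\frac{6c}{\eta^2\theta^2}\Big)^{1/\eta}\right\}
\qquad\text{and}\qquad L=\frac{3K}{\theta}.
\end{equation}
Let $A$ be a symmetric $n\times n$ matrix, and put
$\lambda_+(A)=(\lambda_{\max}(A))_+$. Call $u$ a \emph{barrier} for $A$ if
$u\geqslant0$ and $u>\lambda_{\max}(A)$. Our potential is
\begin{equation}\label{potential}
F(A)=\min\left\{u+L^2\Tr(uI_n-A)^{-1}\ :\ u\text{ is a barrier for }A\right\}.
\end{equation}
The minimum is attained, since the expression is continuous in $u$ and tends to
infinity as $u\downarrow\lambda_{\max}(A)$ and as $u\to\infty$. It equals the
infimum over rational barriers, so $F$ is measurable. From the definition,
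\[
F(A)\geqslant\lambda_+(A)\geqslant 0
\qquad\text{and}\qquad
F(0)=\min_{u>0}\Big(u+\frac{L^2n}{u}\Big)=2L\sqrt n .
\]

\begin{theo}\label{step}
Let $B$ satisfy $(MSR)$ and let $\sigma$ be a uniform random sign independent of
$B$. Then, for every deterministic symmetric matrix $A$,
\[
\E F(A+\sigma B)\leqslant F(A)+2\theta .
\]
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}]
Take uniform signs $\sigma_i$ and copies $B_i'$ of $B_i$, with all the variables
independent, and let $S_k=\sum_{i\leqslant k}\sigma_iB_i$. We begin with the
classical symmetrization argument. By Jensen's inequality and the symmetry of
$B_i-B_i'$,
\[
\E\Big\|\sum_{i=1}^N(B_i-I_n)\Big\|
\leqslant\E\Big\|\sum_{i=1}^N\sigma_i(B_i-B_i')\Big\|
\leqslant2\,\E\|S_N\|\leqslant4\,\E F(S_N).
\]
The last step holds because $\|S_N\|\leqslant\lambda_+(S_N)+\lambda_+(-S_N)$ and
$-S_N$ has the same law as $S_N$.

Theorem~\ref{step}, applied conditionally on $S_{k-1}$ for $k=1,\dots,N$, gives
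$\E F(S_N)\leqslant2L\sqrt n+2\theta N$. Therefore
\[
\E\,\Big\|\frac1N\sum_{i=1}^NB_i-I_n\Big\|
\leqslant\frac{24K\sqrt n}{\theta N}+8\theta .
\]
Choose $\theta=\varepsilon/16$. Then \eqref{size} says exactly that
$N\geqslant768K\sqrt n/\varepsilon^2$, and each of the two terms is at most
$\varepsilon/2$.
\end{proof}

\begin{Rq}\label{constant}
We check that $N\geqslant C_1n/\varepsilon^{2+2/\eta}$ implies \eqref{size} for
the constant $C_1$ of \cite{You}. That constant is a maximum of three terms, two
of which are
\[
64(4c)^{\frac1\eta}\Big(32+\frac{32}{\eta}\Big)^{1+\frac3\eta}
\qquad\text{and}\qquad
256(2c)^{\frac32+\frac2\eta}\Big(16+\frac{16}{\eta}\Big)^{\frac4\eta}.
\]
The former is at least $2048\kappa$, where
$\kappa=\big(2^{17}c(1+1/\eta)^3\big)^{1/\eta}\geqslant(1536c/\eta^2)^{1/\eta}$.
So it is enough to see that $C_1\geqslant768c$. If $c\geqslant2$, the latter term
is at least $1024c$. If $1/3\leqslant c<2$, then $\kappa\geqslant1>c/2$. If
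$c<1/3$, integrating $(MSR)$ for a projection $P$ of rank one gives
$1=\E\|PBP\|\leqslant\frac13+3^\eta c/\eta$, whence
$\kappa\geqslant\big(3c/(2\eta)\big)^{1/\eta}\geqslant1/3>c$. In every case
$C_1\geqslant1024c$.
\end{Rq}

\section{Proof of Theorem~\ref{step}}

\subsection{The optimal barrier}

Let $u$ attain the minimum in \eqref{potential}, and write $U_t=(u+t)I_n-A$ for
$t\geqslant0$. Every $u+t$ is also a barrier for $A$, so the derivative of
$t\mapsto u+t+L^2\Tr U_t^{-1}$ at $t=0$ is nonnegative. That is,
\begin{equation}\label{optimal}
L^2\Tr U_0^{-2}\leqslant1 .
\end{equation}
In particular, all eigenvalues of $U_0$ are at least $L$. Using also the
Cauchy--Schwarz inequality, we get for all $t\geqslant0$
\begin{equation}\label{gap}
U_t\succeq(L+t)I_n
\qquad\text{and}\qquad
\Tr U_t^{-1}\leqslant\Tr U_0^{-1}\leqslant\frac{\sqrt n}{L}.
\end{equation}

\subsection{Choosing the shift}

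Let $\Delta$ be the least $t\geqslant0$ for which $B\preceq\theta U_t$, namely
\[
\Delta=\lambda_+\big(\theta^{-1}B-U_0\big).
\]
Then $u+\Delta$ is a barrier for both $A+B$ and $A-B$, and the eigenvalues of
$M=U_\Delta^{-1/2}BU_\Delta^{-1/2}$ lie in $[0,\theta]$. For
$0\leqslant x\leqslant\theta\leqslant1/2$ we have
\[
\frac12\Big(\frac1{1-x}+\frac1{1+x}\Big)=1+\frac{x^2}{1-x^2}
\leqslant1+\frac{4\theta}{3}\,x .
\]
Apply this to $M$ and multiply on both sides by $U_\Delta^{-1/2}$ to obtain
\[
\frac{(U_\Delta-B)^{-1}+(U_\Delta+B)^{-1}}{2}
\preceq U_\Delta^{-1}+\frac{4\theta}{3}\,U_\Delta^{-1}BU_\Delta^{-1}.
\]
Now use the barrier $u+\Delta$ in the definition of $F(A\pm B)$:
\begin{align*}
\frac{F(A+B)+F(A-B)}{2}
&\leqslant u+\Delta+L^2\Tr U_\Delta^{-1}
 +\frac{4\theta}{3}L^2\Tr\big(U_\Delta^{-2}B\big)\\
&\leqslant F(A)+\Delta+\frac{4\theta}{3}L^2\Tr\big(U_0^{-2}B\big).
\end{align*}
The second line uses $B\succeq0$ and $U_\Delta^{-j}\preceq U_0^{-j}$ for $j=1,2$,
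which holds because $U_\Delta=U_0+\Delta I_n$ has the same eigenvectors as $U_0$.
Since $U_0$ is deterministic and $\E B=I_n$, it follows from \eqref{optimal} that
\begin{equation}\label{drift}
\E F(A+\sigma B)\leqslant F(A)+\E\Delta+\frac{4\theta}{3}.
\end{equation}

\subsection{Estimating $\Delta$}

Fix $t\geqslant0$ and put
\[
R=(L+t)\,U_t^{-1},\qquad a=\frac{\theta(L+t)}{3}=K+\frac{\theta t}{3}.
\]
By \eqref{gap} and \eqref{parameters}, we have $0\preceq R\preceq I_n$ and
$c\Tr R\leqslant(L+t)K/L=a$. If $\Delta>t$, then $B\preceq\theta U_t$ fails, so
\[
\|B^{1/2}RB^{1/2}\|=(L+t)\,\big\|U_t^{-1/2}BU_t^{-1/2}\big\|
>(L+t)\theta=3a\geqslant c\Tr R+2a .
\]
Lemma~\ref{convex} bounds the probability of this event, and therefore
\[
\E\Delta=\int_0^\infty\Prob(\Delta>t)\,dt
\leqslant\int_0^\infty\frac{c\,dt}{\eta\,(K+\theta t/3)^{1+\eta}}
=\frac{3c}{\theta\eta^2K^\eta}\leqslant\frac\theta2 ,
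\]
by the choice of $K$. Inserting this into \eqref{drift} proves
Theorem~\ref{step}, as $\frac12+\frac43<2$. \qed

\end{document}
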